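# Control variates for estimated importance weights and the minimax regret of adversarial Markov decision processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an episodic Markov decision process with $H$ layers, at most $S$ states per layer and $A$ actions. The transition kernel is unknown, the losses are chosen by an adversary, and only the losses on the realized trajectory are observed. The standard upper bound on the regret after $T$ episodes has order $H^2S\sqrt{AT}$, the lower bound has order $\sqrt{H^3SAT}$, and Jin et al. (2020) left the gap as an open problem. We give an algorithm that attains the lower bound, up to a logarithmic factor and an additive term polylogarithmic in $T$. The guarantee holds with high probability against an adaptive adversary. The method is importance sampling with estimated denominators, together with control variates whose coefficients cancel the first-order effect of estimating those denominators. As an illustration, we also obtain the optimal rate $H^2\sqrt{SAT}$ when only the total loss of each episode is observed.

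## 1. Introduction

In an episodic Markov decision process we have disjoint sets of states $\mathcal S_1,\dots,\mathcal S_{H+1}$, each of size at most $S$, and a set $\mathcal A$ of $A$ actions. The first layer consists of the initial state $s_1$, and the last of a terminal state. Put
$$\mathcal X_h=\mathcal S_h\times\mathcal A,\qquad \mathcal X=\mathcal X_1\cup\dots\cup\mathcal X_H,\qquad D=|\mathcal X|\le HSA .$$
A pair $x\in\mathcal X_h$ is followed by a state of $\mathcal S_{h+1}$ drawn from $P(\cdot\mid x)$, where the kernel $P$ is unknown. A policy $\pi$ assigns to each state a distribution $\pi(\cdot\mid s)$ on actions. We write $q^\pi(x)$ for the probability that $\pi$ visits $x$.

In episode $t=1,\dots,T$, the learner chooses a policy $\pi_t$. An adversary, who may know $P$, the past and $\pi_t$, chooses $\ell_t\in[0,1]^{\mathcal X}$. A trajectory is then generated from $\pi_t$ and $P$. The learner sees this trajectory and the values of $\ell_t$ on it. The regret is
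$$\operatorname{Reg}_T=\sum_{t=1}^T\langle q^{\pi_t},\ell_t\rangle-\min_\pi\sum_{t=1}^T\langle q^\pi,\ell_t\rangle .$$
Two questions arise.

(A) How accurately can the cumulative losses of all policies be estimated from the trajectories of those that were played, when the sampling probabilities are unknown?

(B) What is the smallest regret that the learner can guarantee?

The usual approach to (A) is to divide each observed loss by an upper confidence limit for the probability of observing it. In this way Jin et al. (2020) obtained regret $\tilde O(H^2S\sqrt{AT})$, where the tilde hides logarithms. The known lower bound is $\Omega(\sqrt{H^3SAT})$ [Jin et al. (2018), Domingues et al. (2021)]. The two differ by the square root of the total number of states.

We show that the lower bound gives the correct rate. Our algorithm satisfies, with high probability,
$$\operatorname{Reg}_T=\tilde O\big(\sqrt{H^3SAT}+H^6S^3A^2\big).$$
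Section 2 constructs the estimates and states their error margins. Section 3 uses them to select policies. Section 4 applies the method to a weaker form of feedback, and Section 5 discusses limitations. All proofs are in the Appendix.

Adversarial losses in Markov decision processes were studied by Even-Dar, Kakade and Mansour (2009). For known $P$, Zimin and Neu (2013) obtained the rate $H\sqrt{SAT}$. Neu, György and Szepesvári (2012) and Rosenberg and Mansour (2019) treated unknown $P$ when all of $\ell_t$ is revealed. For the feedback considered here, the refinements of Jin et al. (2020) that we know of, such as Lee et al. (2020) and Luo, Wei and Lee (2021), remain linear in $S$ in the worst case. The dependence $\sqrt S$ was achieved for stochastic losses by Azar, Osband and Munos (2017). The result closest to ours is that of Tiapkin, Chzhen and Stoltz (2025), who obtain $\tilde O(\mathrm{poly}(H)\sqrt{SAT})$ when all of $\ell_t$ is revealed and the losses are fixed in advance. We need neither assumption, and we obtain the optimal power of $H$.

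Our starting point is the work of Buta and Doss (2011) on Bayes factors. They estimate a large family of integrals by importance sampling, with a denominator that must itself be estimated. They isolate the resulting error as a term linear in the error of the unknown constants, plus a negligible quadratic remainder. They also use density ratios as control variates, with coefficients found by regression. In our problem the policy takes the place of their hyperparameter, and $P$ takes the place of their unknown constants. The linear term is what produces the extra factor $\sqrt S$, and we use the regression to remove it.

## 2. Estimation of cumulative losses

Write $q_t=q^{\pi_t}$, and let $I_t(x)$ indicate that $x$ is visited in episode $t$. Let $E_t$ denote expectation given everything determined before that trajectory is drawn, including $\ell_t$. Suppose that $u_t(x)$ is an estimate of $q_t(x)$. For any coefficient $m_t(x)$ chosen before the episode, consider the estimate of $\ell_t(x)$ given by
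$$\frac{I_t(x)\ell_t(x)}{u_t(x)}-m_t(x)\Big(\frac{I_t(x)}{u_t(x)}-1\Big).\tag{2.1}$$
The expression in parentheses is a control variate, which would have mean zero if the denominator were exact. The bias of (2.1) is
$$\Big(\frac{q_t(x)}{u_t(x)}-1\Big)\big(\ell_t(x)-m_t(x)\big).\tag{2.2}$$

Bounding (2.2) in absolute value, one episode at a time, brings in the error of estimating a whole distribution on $S$ points. We also cannot make the second factor small, because the adversary sees $m_t$. However, we can choose its sign, by taking $m_t(x)$ to be $0$ or $1$. To first order, the first factor is the inner product of a known vector with the fixed unknown vector $P$. We choose the signs so that these terms cancel over time, whatever $P$ may be.

Several ingredients are borrowed. Estimate (2.1) has the doubly robust form, and its sequential version below is related to that of Jiang and Li (2016). For independent data, Vermeulen and Vansteelandt (2015) fit one nuisance model so as to remove first-order sensitivity to the other. Our sign rule is a form of defensive forecasting [Vovk, Takemura and Shafer (2005)], and we analyze it with the potential function of the second-order perceptron [Cesa-Bianchi, Conconi and Gentile (2005)].

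### 2.1. Estimation of the denominators

Fix $\delta\in(0,1)$ and put $L=\log(10DST/\delta)$. Let $N_t(x)$ be the number of visits to $x$ before episode $t$, and let $\hat P_t(\cdot\mid x)$ be the empirical distribution of the states that followed them. Let $\mathcal P_t$ be the set of kernels $P'$ such that
$$\Big|\sqrt{P'(s'\mid x)}-\sqrt{\hat P_t(s'\mid x)}\Big|\le\sqrt{L/N_t(x)}\tag{2.3}$$
for all $s'$ and all $x$ with $N_t(x)\ge1$.

In this section, $\pi_t$ and a working kernel $P_t\in\mathcal P_t$ may be chosen from past observations by any rule. Let $w_t(x)$ be the probability of visiting $x$ under $(\pi_t,P_t)$. Define
$$u_t(x)=w_t(x)+\frac1T,\qquad c_t(x)=\min\Big\{2,\frac{4SL}{N_t(x)}\Big\},\qquad e_t=\frac1T+\langle w_t,c_t\rangle,\tag{2.4}$$
with $c_t(x)=2$ when $N_t(x)=0$. The number $e_t$ measures the squared error of the working kernel along a trajectory. It satisfies $1/T\le e_t\le3H$.

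For a function $V$ on states, write $PV(y)=\sum_{s'}P(s'\mid y)V(s')$. For $x\in\mathcal X_k$, let $\rho_t^x(s)$ be the probability of reaching $x$ from $s$ under $(\pi_t,P_t)$. The linear term in the expansion of $q_t(x)-w_t(x)$ about $P_t$ is
$$z_t(x)=\sum_{h<k}\sum_{y\in\mathcal X_h}w_t(y)\,(P-P_t)\rho_t^x(y).\tag{2.5}$$

Regard $P$ as a vector with at most $DS$ coordinates $(y,s')$. Define an observable vector $\phi_t(x)$ with the same coordinates by
$$[\phi_t(x)]_{y,s'}=\mathbf 1\{u_t(x)\ge He_t\}\,\frac{w_t(y)\,[\rho_t^x(s')-P_t\rho_t^x(y)]}{u_t(x)^2}$$
if $y$ lies in an earlier layer than $x$, and by $0$ otherwise. Then
$$\zeta_t(x):=\langle\phi_t(x),P\rangle=\mathbf 1\{u_t(x)\ge He_t\}\,\frac{z_t(x)}{u_t(x)^2}.\tag{2.6}$$

### 2.2. Estimation using control variates

For each $x$, we regress the past residuals on the vectors $\phi_i(x)$. Let
$$\Lambda_t(x)=D^{-2}\mathrm{Id}+\sum_{i\le t}I_i(x)\phi_i(x)\phi_i(x)^\top,\qquad M_t(x)=\sum_{i\le t}I_i(x)\big(\ell_i(x)-m_i(x)\big)\phi_i(x).$$
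The coefficient of the control variate is determined by the sign of the fitted value:
$$m_t(x)=\mathbf 1\big\{\phi_t(x)^\top\Lambda_{t-1}(x)^{-1}M_{t-1}(x)>0\big\}.\tag{2.7}$$

Let $V_t(s)\in[0,H]$ be the expected sum of $m_t$ over the remainder of a trajectory started at $s$, under $(\pi_t,P_t)$. For $x=(s,a)$ define
$$
\begin{aligned}
G_t(x)&=m_t(x)+P_tV_t(x)-V_t(s),\\
r_t(x)&=\ell_t(x)-m_t(x)+(P-P_t)V_t(x),\\
R_t(x)&=I_t(x)\big[\ell_t(x)-m_t(x)+V_t(s')-P_tV_t(x)\big],
\end{aligned}
$$
where $s'$ is the state observed after $x$. The learner can compute $G_t$ and $R_t$, and $E_tR_t(x)=q_t(x)r_t(x)$.

Summing the increments of $V_t$ along a trajectory shows that, for every policy $\pi$,
$$\langle q^\pi,\ell_t\rangle=V_t(s_1)+\langle q^\pi,G_t+r_t\rangle .$$
Also $\sum_a\pi_t(a\mid s)G_t(s,a)=0$ for every nonterminal $s$. Therefore
$$\langle w_t,G_t\rangle=0,\qquad \langle q_t-q^\pi,\ell_t\rangle=\langle q_t,r_t\rangle-\langle q^\pi,G_t+r_t\rangle .\tag{2.8}$$
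Thus the cumulative loss of $\pi$ is an affine function of $q^\pi$. The only unknowns in its coefficients are the $D$ numbers $\sum_tr_t(x)$, which we estimate by $\sum_tR_t(x)/u_t(x)$.

### 2.3. Error margins

The margins involve the constants
$$\Gamma=H^2DSL^2,\qquad K=H^4\Gamma,\qquad \Phi=LH^2T+DK\Gamma,$$
and the observable quantities
$$\sigma_t^2(x)=1+\operatorname{Var}_{P_t(\cdot\mid x)}(V_t),\qquad J_t(x)=I_t(x)\min\{1,He_t/u_t(x)\},$$
$$v_t(x)=L\,R_t(x)^2+L\,w_t(x)\sigma_t^2(x)+DSL\,J_t(x)+Ke_t .\tag{2.9}$$

**Theorem 1.** *There are absolute constants $C_0$ and $C_1$ such that, for every rule choosing $(\pi_t,P_t)$ and every adversary, the following hold together with probability at least $1-\delta$.*

(i) *$P\in\mathcal P_t$ for all $t\le T+1$.*

(ii) *For every $x\in\mathcal X$,*
$$\Big|\sum_{t=1}^T\Big(\frac{R_t(x)}{u_t(x)}-r_t(x)\Big)\Big|\le C_0\Big(\sum_{t=1}^T\frac{v_t(x)}{u_t(x)^2}\Big)^{1/2},\tag{2.10}$$
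$$\Big|\sum_{t=1}^T\big(R_t(x)-q_t(x)r_t(x)\big)\Big|\le C_0\Big(\sum_{t=1}^Tv_t(x)\Big)^{1/2}.\tag{2.11}$$

(iii) *$\sum_{t=1}^T\sum_{x}v_t(x)\le C_1\Phi$.*

The first two terms of (2.9) represent sampling noise, and they give rise to the term $LH^2T$ in $\Phi$. The last two are the price of estimating the denominators. Their total grows only polylogarithmically in $T$.

## 3. Selection of the policies

We now choose $(\pi_t,P_t)$ by mirror descent. Let $\mathcal U_t$ be the set of vectors $w+T^{-1}\mathbf 1$, where $w$ is the vector of visiting probabilities of some policy under some kernel in $\mathcal P_t$.

This set is a polytope, as in Rosenberg and Mansour (2019) and Jin et al. (2020). To see this, note that (2.3) confines each $P'(s'\mid x)$ to an interval $[\alpha(x,s'),\beta(x,s')]$. Consider the nonnegative unit flows $w(x,s')$ through the layers that satisfy
$$\alpha(x,s')\,w(x)\le w(x,s')\le\beta(x,s')\,w(x),\qquad\text{where } w(x)=\sum_{s'}w(x,s').$$
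Every policy and kernel in $\mathcal P_t$ give such a flow. Conversely, a flow gives the policy $\pi(a\mid s)\propto w(s,a)$ and the kernel $P'(s'\mid x)\propto w(x,s')$. Where a normalizing sum vanishes, any admissible distribution may be used.

Let $\psi(u)=-\sum_x\log u(x)$, with Bregman divergence
$$B(u,u')=\sum_x\Big[\frac{u(x)}{u'(x)}-1-\log\frac{u(x)}{u'(x)}\Big].$$
Put $W_t(x)=C_0\big(\sum_{i\le t}v_i(x)/u_i(x)^2\big)^{1/2}$ and $\eta=c_0\sqrt{DL/\Phi}$, where $c_0>0$ is a sufficiently small absolute constant. Start from the minimizer $u_1$ of $\psi$ on $\mathcal U_1$. Episode $t$ has three steps.

*Step 1.* Extract $\pi_t$ and $P_t\in\mathcal P_t$ from a flow representing $u_t$. Compute $m_t$, $V_t$ and $G_t$.

*Step 2.* Play $\pi_t$, and form
$$g_t(x)=G_t(x)+\frac{R_t(x)}{u_t(x)}-b_t(x),\qquad b_t(x)=W_t(x)-W_{t-1}(x).$$

*Step 3.* Set $u_{t+1}=\arg\min_{u\in\mathcal U_{t+1}}\{\eta\langle u,g_t\rangle+B(u,u_t)\}$.

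Step 3 is a convex program with $O(DS)$ variables and linear constraints, which we treat, as is customary, as solved exactly. The remaining work is dynamic programming and linear algebra of polynomial size.

Wei and Luo (2018) used the logarithmic barrier with predicted losses, and Lee et al. (2020) used the barrier for Markov decision processes. Biasing the estimates to obtain high-probability bounds goes back to Auer et al. (2002). A bias that grows with the error margin appears in Foster et al. (2020).

**Theorem 2.** *There is an absolute constant $C$ such that, for every kernel $P$ and every adversary, with probability at least $1-\delta$,*
$$\operatorname{Reg}_T\le C\big(LH\sqrt{DT}+L^{5/2}H^4D^2S\big)\le C\big(L\sqrt{H^3SAT}+L^{5/2}H^6S^3A^2\big).$$

**Optimality of the rate.** Domingues et al. (2021) prove the following. Suppose that $S\ge6$, $A\ge2$, $S=3+(A^j-1)/(A-1)$ for an integer $j$, $H\ge3j$ and $T\ge HSA$. Then every learner has expected regret at least an absolute constant times $\sqrt{H^3SAT}$ on some process with layer-dependent transitions and a fixed, deterministic reward function.

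A fixed loss function is one possible adversary. In the other direction, Theorem 2 with $\delta=1/T$ bounds the expected regret, since $\operatorname{Reg}_T\le HT$ always. Under these conditions the minimax expected regret is therefore $\tilde\Theta(\sqrt{H^3SAT})$ whenever $T\ge L^3H^9S^5A^3$.

## 4. Illustration on aggregate feedback

Suppose now that the learner sees the trajectory and only the total loss $Y_t=\sum_xI_t(x)\ell_t(x)$. Cohen et al. (2021) introduced this model for adversarial losses. Lancewicki and Mansour (2025) showed that the optimal regret is $\tilde\Theta(H^2\sqrt{SAT})$ when $P$ is known, and obtained $\tilde O(H^3S\sqrt{AT})$ when it is not.

We keep Section 2.1 unchanged. Following Lancewicki and Mansour (2025) and Ito et al. (2025), we compare the total losses associated with different actions at the same state. For $y=(s,a')$, let $\bar\phi_t(y)$ be obtained by stacking the $A$ vectors
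$$\big(\mathbf 1\{a=a'\}-\pi_t(a\mid s)\big)\,\phi_t(s,a),\qquad a\in\mathcal A .$$
Define $\Lambda_t(y)$ and $M_t(y)$ as before, with $\bar\phi_i(y)$ in place of $\phi_i(y)$ and $Y_i$ in place of $\ell_i(y)$. Put
$$m_t(y)=H\cdot\mathbf 1\big\{\bar\phi_t(y)^\top\Lambda_{t-1}(y)^{-1}M_{t-1}(y)>0\big\}.$$
For $x=(s,a)$, let $\chi_t(x)=I_t(x)-\pi_t(a\mid s)\sum_{a'}I_t(s,a')$, and redefine
$$
\begin{aligned}
G_t(x)&=m_t(x)-\sum_{a'}\pi_t(a'\mid s)\,m_t(s,a'),\\
R_t(x)&=\chi_t(x)\sum_{a'}I_t(s,a')\big(Y_t-m_t(s,a')\big),\\
J_t(x)&=\chi_t(x)^2\min\{1,He_t/u_t(x)\},\\
v_t(x)&=L\,R_t(x)^2+LH^2w_t(x)+H^2A^2DSL\,J_t(x)+Ke_t .
\end{aligned}
$$
Here $K=A^2H^4\Gamma$, and we take $\Phi=LH^3T+DK\Gamma$.

**Theorem 3.** *With these definitions, the algorithm of Section 3 uses only aggregate feedback. There is an absolute constant $C$ such that, for every kernel and every adversary, with probability at least $1-\delta$,*
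$$\operatorname{Reg}_T\le C\big(LH^2\sqrt{SAT}+L^{5/2}H^6S^3A^3\big).$$

So under aggregate feedback, ignorance of the kernel changes the leading term by at most logarithmic factors.

## 5. Discussion

The confidence sets (2.3) are as wide as those in earlier work. They no longer affect the leading term because their radii enter only through the squared error $e_t$, whose sum is polylogarithmic in $T$. The cancellation responsible for this, Lemma 2 below, is deterministic. This is why no independence between the losses and the estimated kernel is needed.

We have not determined the minimax regret for small $T$, where the additive terms in Theorems 2 and 3 dominate. We do not expect those terms to be sharp.

## Appendix

We write $a\lesssim b$ when $a\le Cb$ for an absolute constant $C$. We begin with three lemmas.

**Lemma 1.** *Let $P,P'$ be kernels such that $\sum_{s'}\big(\sqrt{P(s'\mid y)}-\sqrt{P'(s'\mid y)}\big)^2\le c(y)\le2$ for all $y$. Let $q$ and $w$ be the visiting probabilities of a policy $\pi$ under $P$ and $P'$, and put $\epsilon=\langle w,c\rangle$. Let $f:\mathcal X\to[0,1]$ vanish outside $\mathcal X_k$. Let $f'(s)$ be the expected value of $f$ at layer $k$, starting from $s$, under $(\pi,P')$. Put*
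$$z=\sum_{h<k}\sum_{y\in\mathcal X_h}w(y)\,(P-P')f'(y).$$
*Then*
$$|z|\le2\sqrt{H\langle w,f\rangle\epsilon}+\epsilon,\qquad|\langle q-w,f\rangle-z|\le3H\epsilon.\tag{A.1}$$
*Consequently,*
$$\langle q,f\rangle\le2\langle w,f\rangle+5H\epsilon,\qquad\langle w,c\rangle\le12H^2\langle q,c\rangle.\tag{A.2}$$

*Proof.* Let $F$ be a function on states with values in $[0,1]$. The total variation distance between $P(\cdot\mid y)$ and $P'(\cdot\mid y)$ is at most $\sqrt{c(y)}$, so
$$|(P-P')F(y)|\le\min\{1,\sqrt{c(y)}\}.\tag{A.3}$$
Entrywise, $|P-P'|\le2\sqrt{P'}\,|\sqrt P-\sqrt{P'}|+(\sqrt P-\sqrt{P'})^2$. The Cauchy–Schwarz inequality then gives
$$\sum_{h<k}\sum_{y\in\mathcal X_h}w(y)\sum_{s'}|P-P'|(s'\mid y)F(s')\le2\Big(\epsilon\sum_{h<k}E'F(s_{h+1})^2\Big)^{1/2}+\epsilon.\tag{A.4}$$
Here $E'$ refers to a trajectory with states $s_h$ and pairs $x_h$, drawn from $(\pi,P')$. Take $F=f'$. Since $E'f'(s_{h+1})^2\le E'f'(s_{h+1})=\langle w,f\rangle$, we obtain the first part of (A.1).

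Define $f^P$ like $f'$, but under $P$. Replacing $P$ by $P'$ one layer at a time yields
$$\langle q-w,f\rangle=\sum_{h<k}\sum_{y\in\mathcal X_h}w(y)\,(P-P')f^P(y).$$
Hence $|\langle q-w,f\rangle-z|$ is at most the left side of (A.4) with $F=|f^P-f'|$. The same identity for a trajectory started at $s\in\mathcal S_{h+1}$, together with (A.3), shows that
$$F(s)\le E'\Big[\sum_{j>h}\sqrt{c(x_j)}\ \Big|\ s_{h+1}=s\Big].$$
Thus $E'F(s_{h+1})^2\le H\epsilon$, and (A.4) gives the bound $2H\epsilon+\epsilon\le3H\epsilon$.

The first part of (A.2) follows from (A.1) and $2\sqrt{ab}\le a+b$. For the second part, exchange the roles of $P$ and $P'$ in the first, take $f=c/2$ on layer $k$, and sum over $k$. This gives $\langle w,c\rangle\le(2+10H^2)\langle q,c\rangle$. ∎

**Lemma 2.** *Let $n\le T$, let $\phi_1,\dots,\phi_n\in[-T^2,T^2]^p$, and let $o_1,\dots,o_n\in[0,b]$. Define recursively*
$$m_i=b\cdot\mathbf 1\{\phi_i^\top\Lambda_{i-1}^{-1}M_{i-1}>0\},\qquad M_i=\sum_{j\le i}(o_j-m_j)\phi_j,\qquad\Lambda_i=D^{-2}\mathrm{Id}+\sum_{j\le i}\phi_j\phi_j^\top .$$
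*Then for every $\theta\in\mathbb R^p$,*
$$\langle\theta,M_n\rangle^2\lesssim b^2pL\Big(D^{-2}\|\theta\|^2+\sum_{i\le n}\langle\theta,\phi_i\rangle^2\Big).$$

*Proof.* By the Sherman–Morrison formula, $\Lambda_i^{-1}\phi_i$ is a positive multiple of $\Lambda_{i-1}^{-1}\phi_i$. The choice of $m_i$ therefore ensures that $(o_i-m_i)\,\phi_i^\top\Lambda_i^{-1}M_{i-1}\le0$. Expanding the quadratic form and using $\Lambda_i^{-1}\preceq\Lambda_{i-1}^{-1}$, we get
$$M_i^\top\Lambda_i^{-1}M_i\le M_{i-1}^\top\Lambda_{i-1}^{-1}M_{i-1}+b^2\phi_i^\top\Lambda_i^{-1}\phi_i .$$
Moreover,
$$\phi_i^\top\Lambda_i^{-1}\phi_i=1-\frac{\det\Lambda_{i-1}}{\det\Lambda_i}\le\log\frac{\det\Lambda_i}{\det\Lambda_{i-1}} .$$
Summing, and using $\det\Lambda_n\le(\operatorname{tr}\Lambda_n/p)^p$, gives
$$M_n^\top\Lambda_n^{-1}M_n\le b^2p\log(1+D^2T^5)\lesssim b^2pL .$$
Finally, $\langle\theta,M_n\rangle^2\le(\theta^\top\Lambda_n\theta)(M_n^\top\Lambda_n^{-1}M_n)$. ∎

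The next lemma is standard. For part (b), see de la Peña, Klass and Lai (2004) and Bercu and Touati (2008).

**Lemma 3.** *Let $X_t$ be bounded and determined by the end of episode $t$. Each of the following three inequalities holds with probability at least $1-\exp(-L)$.*

(a) *If $0\le X_t\le b$, then $\sum X_t\le2\sum E_tX_t+bL$, and $\sum E_tX_t\le2\sum X_t+2bL$.*

(b) *With $Z=\sum(X_t-E_tX_t)$ and $U=\sum(X_t^2+E_tX_t^2)$, we have $Z^2\le(1+U)\big(2L+\log(1+U)\big)$.*

*Proof.* For $y\in[0,1]$ we have $\exp(y)\le1+2y$ and $\exp(-y)\le1-y/2$. So both $\exp\{\sum(X_t-2E_tX_t)/b\}$ and $\exp\{\sum(E_tX_t/2-X_t)/b\}$ have mean at most $1$. Markov's inequality gives (a).

For all real $y$ we have $\exp(y-y^2/2)\le1+y+y^2/2$. So $\exp(\lambda Z-\lambda^2U/2)$ has mean at most $1$ for every $\lambda$. Integrating over a standard normal $\lambda$ shows that $(1+U)^{-1/2}\exp\{Z^2/(2+2U)\}$ has mean at most $1$. Markov's inequality gives (b). ∎

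### Proof of Theorem 1

*The confidence sets.* We may generate the process by drawing in advance, for each $x$, an independent sequence of successor states hidden from both players. Let $\hat p$ be the mean of $N$ independent Bernoulli($p$) variables. The Chernoff bound and the inequality $\mathrm{kl}(p',p)\ge(\sqrt{p'}-\sqrt p)^2$ give
$$\Pr\big(|\sqrt{\hat p}-\sqrt p|>\sqrt{L/N}\big)\le2\exp(-L).$$
A union bound over $(x,s')$ and $N\le T$ shows that (i) fails with probability at most $\delta/5$.

We shall use Lemma 3(a) twice and Lemma 3(b) $2D$ times. These fail with total probability at most $2\delta/5$. From now on we work on the event where all of these statements hold.

Since $P$ and $P_t$ both lie in $\mathcal P_t$, Lemma 1 applies with $P'=P_t$ and $c=c_t$. Counting the visits to each pair gives
$$\sum_t\sum_xI_t(x)c_t(x)\le D\big(2+4SL(1+\log T)\big)\lesssim DSL^2 .$$
By Lemma 3(a) with $b=2H$, also $\sum_t\langle q_t,c_t\rangle\lesssim DSL^2$. Then (2.4) and (A.2) give
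$$1\le\sum_te_t\lesssim\Gamma.\tag{A.5}$$

*A decomposition of the error.* Fix $x$ and suppress it from the notation. Let
$$X_t=\frac{R_t}{u_t}-I_t\zeta_t(\ell_t-m_t).$$
This variable depends on $P$ and is used only in the analysis. We have
$$\sum_t\Big(\frac{R_t}{u_t}-r_t\Big)=\sum_tI_t\zeta_t(\ell_t-m_t)+\sum_t(E_tX_t-r_t)+\sum_t(X_t-E_tX_t).\tag{A.6}$$
Put $\Sigma=\sum_tv_t/u_t^2$. Since $u_t\le2$, (A.5) shows that $\Sigma\ge K/4$. We shall bound the absolute value of each sum on the right of (A.6) by a constant times $\sqrt\Sigma$.

Lemma 1, with $f$ the indicator of $x$, gives
$$|q_t-u_t-z_t|\le3He_t,\qquad|q_t-u_t|\le2\sqrt{Hw_te_t}+4He_t,\qquad q_t\le2w_t+5He_t.\tag{A.7}$$
When $u_t\ge He_t$, it also gives
$$|z_t|\le3\sqrt{Hu_te_t},\qquad|q_t-u_t|\le6\sqrt{Hu_te_t}.\tag{A.8}$$
From (2.6), (A.8) and the last part of (A.7), we obtain in all cases
$$\zeta_t^2\le\frac{9\min\{1,He_t/u_t\}}{u_t^2},\qquad I_t\zeta_t^2\le\frac{9J_t}{u_t^2},\qquad E_tJ_t\le7He_t.\tag{A.9}$$

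*The linear term.* Apply Lemma 2 to the episodes in which $x$ is visited, with $b=1$, $p\le DS$ and $\theta=P$. Since $\|P\|^2\le D$,
$$\Big(\sum_tI_t\zeta_t(\ell_t-m_t)\Big)^2\lesssim DSL\Big(1+\sum_t\frac{J_t}{u_t^2}\Big)\lesssim\Sigma .$$

*The remainder.* Direct calculation gives
$$E_tX_t-r_t=\Big(\frac{q_t}{u_t}-1\Big)(P-P_t)V_t+\Big(\frac{q_t}{u_t}-1-q_t\zeta_t\Big)(\ell_t-m_t).$$
By (A.3), $|(P-P_t)V_t|\le H\min\{1,\sqrt{c_t}\}$. Since $w_tc_t\le e_t$, (A.7) bounds the first product by $6H^2e_t/u_t$ in absolute value. For the second product we claim that
$$\Big|\frac{q_t}{u_t}-1-q_t\zeta_t\Big|\le\frac{21He_t}{u_t}.\tag{A.10}$$
If $u_t<He_t$, then $\zeta_t=0$, and (A.7) gives the bound $6He_t/u_t$. Otherwise the expression inside the absolute value equals
$$\frac{q_t-u_t-z_t}{u_t}-\frac{(q_t-u_t)z_t}{u_t^2},$$
and (A.7) and (A.8) prove the claim. The Cauchy–Schwarz inequality and (A.5) now yield
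$$\sum_t|E_tX_t-r_t|\lesssim H^2\sum_t\frac{e_t}{u_t}\lesssim\Big(H^4\Gamma\sum_t\frac{e_t}{u_t^2}\Big)^{1/2}\le\sqrt\Sigma.\tag{A.11}$$

*The martingale term.* Entrywise, $P\le2P_t+2(\sqrt P-\sqrt{P_t})^2$. So, given that $x$ is visited, the second moment of $R_t$ is at most $4\sigma_t^2+4H^2c_t$. It is also at most $4H^2$. Using $q_t\le2w_t+5He_t$, we get
$$E_tR_t^2\lesssim w_t\sigma_t^2+H^3e_t.\tag{A.12}$$
Together with (A.9), this implies
$$L(R_t^2+E_tR_t^2)\lesssim v_t,\qquad L(X_t^2+E_tX_t^2)\lesssim v_t/u_t^2.\tag{A.13}$$
We always have $|z_t|\le H$, and hence $|X_t|\lesssim HT^2$. The logarithm in Lemma 3(b) is therefore $\lesssim L$, and that lemma gives
$$\Big(\sum_t(X_t-E_tX_t)\Big)^2\lesssim L+\Sigma\lesssim\Sigma .$$
This completes the proof of (2.10). Applying Lemma 3(b) to $R_t$, and using $\sum_tv_t\ge K\ge L$, proves (2.11).

*The sum of the $v_t(x)$.* We restore the argument $x$ and use the law of total variance, as in Azar, Osband and Munos (2017). On a trajectory drawn from $(\pi_t,P_t)$,
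$$\sum_hm_t(x_h)-V_t(s_1)=\sum_hG_t(x_h)+\sum_h\big[V_t(s_{h+1})-P_tV_t(x_h)\big].$$
The left side lies in $[-H,H]$. The $2H$ terms on the right, taken in time order, are martingale differences. Taking second moments gives
$$\sum_xw_t(x)\big[G_t(x)^2+\sigma_t^2(x)-1\big]\le H^2.\tag{A.14}$$
Since $\sum_xw_t(x)=H$, it follows from (A.9), (A.12) and (A.14) that
$$\sum_xE_tv_t(x)\lesssim LH^2+DKe_t .$$
Also $v_t(x)\lesssim HK$ holds always. By Lemma 3(a) and (A.5),
$$\sum_t\sum_xv_t(x)\lesssim LH^2T+DK\Gamma+DHKL\lesssim\Phi .$$
This proves (iii). ∎

### Proof of Theorem 2

We work on the event of Theorem 1. Besides that theorem and (2.8), we use only the deterministic bounds
$$|G_t|\le H,\quad|R_t|,|r_t|\le2H,\quad R_t^2\le v_t,\quad\frac KT\le v_t\lesssim HK,\quad\sum_t\langle w_t,G_t^2\rangle\le\Phi.\tag{A.15}$$
The last follows from (A.14), and the others from the definitions.

Let $\pi$ be any policy and put $u^*=q^\pi+T^{-1}\mathbf 1$. By Theorem 1(i), $u^*\in\mathcal U_t$ for all $t\le T+1$. From (2.8) and the definition of $g_t$,
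$$
\begin{aligned}
\sum_t\langle q_t-q^\pi,\ell_t\rangle={}&\sum_t\langle u_t-u^*,g_t\rangle+\sum_t\langle u_t,b_t\rangle+\sum_t\langle u^*,g_t-G_t-r_t\rangle\\
&+\sum_{t,x}\big(q_t(x)r_t(x)-R_t(x)\big)+\frac1T\sum_{t,x}r_t(x).
\end{aligned}\tag{A.16}
$$
The third term is nonpositive, by (2.10) and $\sum_tb_t=W_T$. The fourth is $\lesssim\sqrt{D\Phi}$, by (2.11), Theorem 1(iii) and the Cauchy–Schwarz inequality. The fifth is at most $2DH\lesssim\sqrt{D\Phi}$.

*The second term.* Fix $x$ and suppress it. Since $W_t^2-W_{t-1}^2=C_0^2v_t/u_t^2$,
$$u_tb_t\le u_t\,\frac{W_t^2-W_{t-1}^2}{W_t}=C_0\sqrt{v_t}\,\Big(1-\frac{W_{t-1}^2}{W_t^2}\Big)^{1/2}.\tag{A.17}$$
By (A.15) and $1/T\le u_t\le2$, we have $W_T^2/W_1^2\lesssim HT^4$. Hence
$$\sum_t\Big(1-\frac{W_{t-1}^2}{W_t^2}\Big)\le1+\log\frac{W_T^2}{W_1^2}\lesssim L .$$
The Cauchy–Schwarz inequality over $(t,x)$ gives $\sum_t\langle u_t,b_t\rangle\lesssim\sqrt{DL\Phi}$.

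*The first term.* By (A.15) and (A.17), $|u_t(x)g_t(x)|\lesssim\sqrt{HK}$. Since $\Phi\ge DK\Gamma$ and $\Gamma\ge HL$, we have $\eta\le c_0/\sqrt{HK}$. Choose $c_0$ so that $\eta|u_t(x)g_t(x)|\le1/2$.

The optimality condition in Step 3 gives
$$\eta\langle u_{t+1}-u^*,g_t\rangle\le B(u^*,u_t)-B(u^*,u_{t+1})-B(u_{t+1},u_t).$$
For $|y|\le1/2$,
$$\sup_{\xi>0}\big\{y(1-\xi)-(\xi-1-\log\xi)\big\}=y-\log(1+y)\le y^2 .$$
Apply this with $y=\eta u_t(x)g_t(x)$ and $\xi=u_{t+1}(x)/u_t(x)$, and sum over $x$, to get
$$\eta\langle u_t-u_{t+1},g_t\rangle-B(u_{t+1},u_t)\le\eta^2\sum_xu_t(x)^2g_t(x)^2 .$$
Because $u_1$ minimizes $\psi$ on $\mathcal U_1$, we have $B(u^*,u_1)\le\psi(u^*)-\psi(u_1)\le D\log(T+1)\le DL$. Adding these inequalities and summing over $t$ yields
$$\sum_t\langle u_t-u^*,g_t\rangle\le\frac{DL}\eta+\eta\sum_{t,x}u_t(x)^2g_t(x)^2 .$$
Now $u_t^2\le2w_t+2/T^2$. So (A.15) and (A.17) give $u_t^2g_t^2\lesssim w_tG_t^2+H^2/T^2+v_t$, whose sum over $(t,x)$ is $\lesssim\Phi$. The first term of (A.16) is therefore $\lesssim\sqrt{DL\Phi}$.

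The event of Theorem 1 does not depend on $\pi$, so we may take $\pi$ to be the best policy in hindsight. We conclude that
$$\operatorname{Reg}_T\lesssim\sqrt{DL\Phi}\le LH\sqrt{DT}+\sqrt L\,DH^2\Gamma,$$
which is the stated bound. ∎

### Proof of Theorem 3

Let $V_t^\circ$ be the value function of $\pi_t$ for the true losses $\ell_t$ and the true kernel $P$, and let $Q_t^\circ=\ell_t+PV_t^\circ$. Define
$$r_t(s,a)=Q_t^\circ(s,a)-V_t^\circ(s)-G_t(s,a).$$
Summing the increments of $V_t^\circ$ along a trajectory gives $\langle q^\pi,\ell_t\rangle=V_t^\circ(s_1)+\langle q^\pi,G_t+r_t\rangle$. Since $G_t$ has mean zero under $\pi_t$ at each state, (2.8) holds. The bounds (A.15) hold with the new $K$ and $\Phi$, the last because $\langle w_t,G_t^2\rangle\le H^3$.

By the Markov property, the mean of $Y_t$ given a visit to $(s,a')$ is $Q_t^\circ(s,a')$ plus a term that depends on $s$ but not on $a'$. That term cancels from $E_tR_t(x)$, because $\chi_t(x)$ has mean zero given a visit to $s$. Hence
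$$E_tR_t(x)=q_t(x)r_t(x).$$
We also have $E_t\chi_t(x)^2\le q_t(x)$ and $|R_t(x)|\le H|\chi_t(x)|$.

We now verify the conclusions of Theorem 1. Part (i), (A.5), (A.7), (A.8), (A.10) and the first part of (A.9) do not involve the losses, so they remain valid. Fix $x=(s,a)$ and suppress it. In place of the rest of (A.9) and of (A.12), we have
$$\chi_t^2\zeta_t^2\le\frac{9J_t}{u_t^2},\qquad E_tJ_t\le7He_t,\qquad E_tR_t^2\le H^2q_t\lesssim H^2w_t+H^3e_t.\tag{A.18}$$
Put $X_t=R_t/u_t-\zeta_tR_t$. Then (A.6) holds with $\sum_t\zeta_tR_t$ as the first sum on its right side, and again $\Sigma=\sum_tv_t/u_t^2\ge K/4$.

For each $a'$, apply Lemma 2 to the visits to $(s,a')$, with $b=H$ and $p\le ADS$. Take $\theta$ equal to $P$ in block $a$ and zero in the other blocks. On these visits $\langle\theta,\bar\phi_t(s,a')\rangle=\chi_t\zeta_t$, so
$$\Big(\sum_tI_t(s,a')\zeta_tR_t\Big)^2\lesssim H^2ADSL\Big(\frac1D+\sum_tI_t(s,a')\chi_t^2\zeta_t^2\Big).$$
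The Cauchy–Schwarz inequality over $a'$, with $A\le D$ and (A.18), gives
$$\Big(\sum_t\zeta_tR_t\Big)^2\lesssim H^2A^2DSL\Big(1+\sum_t\frac{J_t}{u_t^2}\Big)\lesssim\Sigma .$$

Next, $E_tX_t-r_t=(q_t/u_t-1-q_t\zeta_t)\,r_t$. By (A.10) this is at most $42H^2e_t/u_t$ in absolute value, so (A.11) holds. The bounds (A.18) imply (A.13), and $|X_t|\lesssim H^2T^2$ always. Lemma 3(b) then completes the proofs of (2.10) and (2.11).

Finally, (A.18) gives $\sum_xE_tv_t(x)\lesssim LH^3+DKe_t$. Part (iii) follows from Lemma 3(a) and (A.5), as before.

All the facts used in the proof of Theorem 2 have now been verified. That proof yields
$$\operatorname{Reg}_T\lesssim\sqrt{DL\Phi}\le L\sqrt{H^3DT}+\sqrt L\,ADH^2\Gamma,$$
and substituting $D\le HSA$ gives the result. ∎

## References

Auer, P., Cesa-Bianchi, N., Freund, Y. and Schapire, R. E. (2002). The nonstochastic multiarmed bandit problem. *SIAM J. Comput.* **32**.

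Azar, M. G., Osband, I. and Munos, R. (2017). Minimax regret bounds for reinforcement learning. *ICML*.

Bercu, B. and Touati, A. (2008). Exponential inequalities for self-normalized martingales with applications. *Ann. Appl. Probab.* **18**.

Buta, E. and Doss, H. (2011). Computational approaches for empirical Bayes methods and Bayesian sensitivity analysis. *Ann. Statist.* **39** 2658–2685.

Cesa-Bianchi, N., Conconi, A. and Gentile, C. (2005). A second-order perceptron algorithm. *SIAM J. Comput.* **34**.

Cohen, A., Kaplan, H., Koren, T. and Mansour, Y. (2021). Online Markov decision processes with aggregate bandit feedback. *COLT*.

de la Peña, V. H., Klass, M. J. and Lai, T. L. (2004). Self-normalized processes: Exponential inequalities, moment bounds and iterated logarithm laws. *Ann. Probab.* **32**.

Domingues, O. D., Ménard, P., Kaufmann, E. and Valko, M. (2021). Episodic reinforcement learning in finite MDPs: Minimax lower bounds revisited. *ALT*.

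Even-Dar, E., Kakade, S. M. and Mansour, Y. (2009). Online Markov decision processes. *Math. Oper. Res.* **34**.

Foster, D. J., Gentile, C., Mohri, M. and Zimmert, J. (2020). Adapting to misspecification in contextual bandits. *NeurIPS*.

Ito, S., Jamieson, K., Luo, H., Maiti, A. and Tsuchiya, T. (2025). Adapting to stochastic and adversarial losses in episodic MDPs with aggregate bandit feedback. *NeurIPS*.

Jiang, N. and Li, L. (2016). Doubly robust off-policy value evaluation for reinforcement learning. *ICML*.

Jin, C., Allen-Zhu, Z., Bubeck, S. and Jordan, M. I. (2018). Is Q-learning provably efficient? *NeurIPS*.

Jin, C., Jin, T., Luo, H., Sra, S. and Yu, T. (2020). Learning adversarial Markov decision processes with bandit feedback and unknown transition. *ICML*.

Lancewicki, T. and Mansour, Y. (2025). Near-optimal regret using policy optimization in online MDPs with aggregate bandit feedback. *ICML*.

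Lee, C.-W., Luo, H., Wei, C.-Y. and Zhang, M. (2020). Bias no more: High-probability data-dependent regret bounds for adversarial bandits and MDPs. *NeurIPS*.

Luo, H., Wei, C.-Y. and Lee, C.-W. (2021). Policy optimization in adversarial MDPs: Improved exploration via dilated bonuses. *NeurIPS*.

Neu, G., György, A. and Szepesvári, C. (2012). The adversarial stochastic shortest path problem with unknown transition probabilities. *AISTATS*.

Rosenberg, A. and Mansour, Y. (2019). Online convex optimization in adversarial Markov decision processes. *ICML*.

Tiapkin, D., Chzhen, E. and Stoltz, G. (2025). Narrowing the gap between adversarial and stochastic MDPs via policy optimization. *AISTATS*.

Vermeulen, K. and Vansteelandt, S. (2015). Bias-reduced doubly robust estimation. *J. Amer. Statist. Assoc.* **110**.

Vovk, V., Takemura, A. and Shafer, G. (2005). Defensive forecasting. *AISTATS*.

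Wei, C.-Y. and Luo, H. (2018). More adaptive algorithms for adversarial bandits. *COLT*.

Zimin, A. and Neu, G. (2013). Online learning in episodic Markovian decision processes by relative entropy policy search. *NIPS*.
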